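\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tN}{\widetilde{N}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Stokes' Theorem and Virasoro Constraints]
{Stokes' Theorem, Virasoro Constraints and Mirzakhani's Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
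Mulase and Safnuk showed that the generating function of $\kappa_1$ and $\psi$
intersections on $\Mbar_{g,n}$ satisfies Virasoro constraints, and that these are
equivalent to Mirzakhani's recursion. We give a short proof which assumes neither
that recursion nor the Witten--Kontsevich theorem. The one difficult constraint
is the residue formula for an explicit differential form on the universal curve.
\end{abstract}
\maketitle

\section{Introduction}

Mirzakhani \cite{Mir1,Mir2} identified the polynomial
\[
 v_{g,n}(\bL)=\int_{\Mbar_{g,n}}\exp\Bigl(\kappa_1+\sum_i L_i^2\psi_i\Bigr)
\]
with a normalized Weil--Petersson volume, and found a recursion for it by
hyperbolic geometry. Mulase and Safnuk \cite{MS} recognized this recursion as a
Virasoro constraint. Their theorem contains the Witten--Kontsevich theorem
\cite{Wit,Kon} in its Virasoro form.

The known proofs rest on one of these two deep results. The original proof starts
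from Mirzakhani's recursion, and so depends on the generalized McShane identity,
on Weil--Petersson geometry and on symplectic reduction. Liu and Xu \cite{LX}
start instead from the Witten--Kontsevich theorem. The proofs of that theorem use
ribbon graphs and matrix integrals \cite{Kon,Yang}, Hurwitz numbers and the ELSV
formula \cite{KL}, or double ramification cycles and localization \cite{AHS,BLS}.
Here we use none of these. Apart from the elementary rules for forgetting a marked
point, we need only Stokes' theorem and the fact that cotangent vectors to moduli
space are quadratic differentials.

To state the result, let
\[
 G(s,t_0,t_1,\dots)=\sum_g\bigl\la e^{s\kappa_1+\sum t_i\tau_i}\bigr\ra_g,
 \qquad
 \la\kappa_1^m\tau_{d_1}\cdots\tau_{d_n}\ra_g
 =\int_{\Mbar_{g,n}}\kappa_1^m\psi_1^{d_1}\cdots\psi_n^{d_n},
\]
and let $F=G|_{s=0}$. Unstable terms and terms with a negative index are zero.
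With $\partial_j=\partial/\partial t_j$, define for $k\ge-1$
\begin{multline*}
 V_k=-\frac12\sum_{i\ge0}(2i+2k+3)!!\,\frac{(-2s)^i}{(2i+1)!}\,\partial_{i+k+1}
 +\frac12\sum_{j\ge0}\frac{(2j+2k+1)!!}{(2j-1)!!}\,t_j\partial_{j+k}\\
 +\frac14\sum_{a+b=k-1}(2a+1)!!\,(2b+1)!!\,\partial_a\partial_b
 +\frac{\delta_{k,-1}t_0^2}{4}+\frac{\delta_{k,0}}{16}.
\end{multline*}
Mirzakhani's recursion consists of the values $v_{0,3}=1$ and
$v_{1,1}=(1+L^2)/24$ and, for all other stable types, the equation
\begin{multline}\label{eq:mirz}
 \frac{\partial}{\partial L}\bigl(L\,v_{g,n+1}(L,\bL)\bigr)
 =\sum_{j=1}^n\int_0^\infty x\bigl(K(x,L+L_j)+K(x,L-L_j)\bigr)
   v_{g,n}(x,\bL_{\hat\jmath})\,dx\\
 +2\int_0^\infty\!\!\int_0^\infty xy\,K(x+y,L)
 \Bigl(v_{g-1}(x,y,\bL)+\sum v_{g_1}(x,\bL_\cI)\,v_{g_2}(y,\bL_\cJ)\Bigr)dx\,dy.
\end{multline}
Here $K(x,t)=(1+e^{\pi(x+t)})^{-1}+(1+e^{\pi(x-t)})^{-1}$, and a hat omits an
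index. The inner sum, here and below, is over $g_1+g_2=g$ and
$\cI\sqcup\cJ=\{1,\dots,n\}$.

\begin{theorem}[Mulase--Safnuk]\label{thm:main}\
\begin{enumerate}
\item $[V_k,V_l]=(k-l)V_{k+l}$ for $k,l\ge-1$.
\item $V_k\exp(G)=0$ for $k\ge-1$.
\item These constraints determine $G$ recursively, up to the additive constant
 $G(s,0)$.
\item They are equivalent to Mirzakhani's recursion.
\end{enumerate}
\end{theorem}

The second theorem of \cite{MS} comes out along the way.

\begin{theorem}\label{thm:kdv}
Put $c_j=(-s)^{j-1}/(j-1)!$ for $j\ge1$. Then
\begin{equation}\label{eq:shift}
 G(s,t_0,t_1,\dots)=F(t_0,t_1,t_2-c_2,t_3-c_3,\dots),
\end{equation}
and $\exp(G)$ is a KdV $\tau$-function with parameter $s$.
\end{theorem}

We have corrected two misprints in the arXiv statements of these theorems: the
constant in $V_0$, printed as $1/48$, and the shifts in \eqref{eq:shift}. The
constant in (3) is invisible to the $V_k$, which commute with functions of $s$.
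It is recovered from the other coefficients by \eqref{eq:flow} below.

We owe the strategy of Section~\ref{sec:residue} to the opening sections of the
preprint of Liu and Wang \cite{LW} on the Virasoro conjecture for arbitrary
targets. They reduce to the constraint $k=2$, read it as an identity between an
integral over the universal curve and a sum over nodes, and insert
Kodaira--Spencer and $\psi$ classes into a top exterior power. Their argument
takes some twenty sections, uses derived algebraic geometry, and is described by
its authors as not yet verified. We use none of its statements. What we add is the
explicit form $\Theta$, which turns the case of a point into a short calculation.
Physicists will recognize $\Theta$ as a current in the $\beta\gamma$ ghost system
used by E.~and H.~Verlinde \cite{VV} for topological gravity, and our operator $B$
as Wick contraction. The treatment of coordinate changes is in the spirit of
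\cite{BS}. Formula \eqref{eq:shift} goes back to \cite{KMZ,MZ}. The sine behind
the kernel $K$ appears in \cite{MS,EO}, and the kernel-free form \eqref{eq:du} of
the recursion is due to Du \cite{Du}.

Section~\ref{sec:residue} proves the constraint $k=2$ at $s=0$.
Section~\ref{sec:virasoro} deduces parts (1)--(3) of Theorem~\ref{thm:main}.
Section~\ref{sec:mirz} proves part (4). It is independent of the other sections,
so a reader who grants Mirzakhani's theorems obtains (2) from it alone.
Section~\ref{sec:kdv} completes the proof of Theorem~\ref{thm:kdv}.

\section{A Residue Formula on the Universal Curve}\label{sec:residue}

\subsection{Notations}
Fix a stable type $(g,n)$. Put $M=\Mbar_{g,n}$, $r=\dim M$ and $N=\Mbar_{g,n+1}$.
The marked points are $p_1,\dots,p_n,z$, and $f\colon N\to M$ forgets $z$. Charts
and integrals are understood in the orbifold sense.

Let $S_i\cong M$ be the divisor in $N$ where $z$ and $p_i$ lie on a rational
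tail. Its normal bundle has class $-\psi_i$. Let $Z\subset N$ be the locus of
nodes of the fibers of $f$, where $z$ lies on a rational bridge. The gluing map
\[
 \Mbar_{g-1,n+2}\ \sqcup\ \coprod\Mbar_{g_1,|\cI|+1}\times\Mbar_{g_2,|\cJ|+1}
 \longrightarrow Z
\]
has degree two, and we write $\psi_\pm$ for the classes at the glued points. We
call the tail or bridge the \emph{bubble}. It has a coordinate $w$ with $w=1$ at
$z$, with $w=\infty$ at a node, and with $w=0$ at $p_i$ or at the other node.
Near $Z$ let $x$ and $y$ be the smoothing parameters of the nodes $w=\infty$ and
$w=0$. They are coordinates on normal lines of classes $-\psi_+$ and $-\psi_-$,
and $xy$ is the smoothing parameter on $M$.

The goal of this section is the following identity.

\begin{theorem}\label{thm:L2}
Let $\psi^a=\prod_i\psi_i^{a_i}$ have degree $r-2$. Then
\[
 105\int_N\psi_z^3\,f^*\psi^a
 =\sum_{i=1}^n(2a_i+1)(2a_i+3)(2a_i+5)\int_M\psi_i^2\psi^a
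 +3\int_Z(\psi_++\psi_-)\psi^a .
\]
\end{theorem}

We work on the blow-up $\tN$ of $N$ along $Z$, with exceptional divisor $E$. Its
boundary has normal crossings, and its logarithmic cotangent bundle is pulled back
from $N$. The divisors $E,S_1,\dots,S_n$ are smooth and disjoint. The other
branches of the boundary will be called \emph{ordinary}.

By a \emph{form} we mean a $C^\infty$ section of the exterior algebra of
$\Omega^1(\log)\oplus\overline{\Omega^1}$. To restrict a form to a boundary branch
$D=\{q=0\}$, set $q=0$ and $d\bar q=0$ but keep $dq/q$. This commutes with
$\dbar$. If the restriction is $\frac{dq}{q}\wedge\theta+\theta'$, the residue is
$\theta$. For a form $\Theta$ of type $(r+1,r)$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
 \int_{\tN}\dbar\Theta=-2\pi\ii\sum_D\int_D\Res_D\Theta ,
\end{equation}
the sum being over the boundary components. Indeed, simple poles are absolutely
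integrable, so a partition of unity and Fubini's theorem reduce
\eqref{eq:stokes} to the Cauchy--Pompeiu formula in one variable.

\subsection{Quadratic differentials}
A quadratic differential on a nodal curve is a meromorphic section of
$\omega^{\otimes2}$ that is regular at the nodes. On both branches of a node it
looks like $(c+O(x))\,dx^2/x^2$, with the same \emph{biresidue} $c$. We use two
standard consequences of Kodaira--Spencer theory and Serre duality
\cite[Ch.~XI]{ACG}, \cite{Wol}.
\begin{enumerate}
\item[(A)] The fiber of $\Omega^1_M(\log)$ is the space of quadratic
 differentials with at most simple poles at the marked points. If $q$ is the
 smoothing parameter of a node, the coefficient of $dq/q$ is the biresidue there.
\item[(B)] Pulling back by $f$ corresponds to pulling back quadratic
 differentials. Thus $\cH=f^*\Omega^1_M(\log)$ is the rank $r$ subbundle of
 $\Omega^1_N(\log)$ formed by the differentials with no pole at $z$.
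\end{enumerate}

Choose a Hermitian metric on the normal bundle of $S_i$. If $q$ is a local
equation of $S_i$ and $\|q\|^2=h|q|^2$, then
$\alpha_i=\partial\log\|q\|^2=dq/q+\partial\log h$ is a well-defined section of
$\Omega^1_N(\log)$ along $S_i$. Read it as a quadratic differential by (A). On
the bubble it has biresidue $1$ at $\infty$ and at most simple poles at $0$ and
$1$, so it equals
\begin{equation}\label{eq:bubble}
 \frac{w}{w-1}\,du^2=\Bigl(\frac1u+\frac12+\frac{u}{12}+O(u^3)\Bigr)du^2,
 \qquad u=\log w .
\end{equation}
Off the bubble it is a smooth family $\phi_i$ of quadratic differentials over $M$.
This family has a double pole with leading coefficient $1$ at $p_i$, at most
simple poles at the other marked points, and zero biresidues at the nodes. By (B),
\[
 \Psi_i:=\dbar\phi_i=\dbar\alpha_i=\dbar\partial\log h ,
\]
so $\Psi_i$ is a smooth $(1,1)$-form representing $2\pi\ii\,\psi_i$. We pull
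$\phi_i$ and $\Psi_i$ back to $\tN$. Then $\phi_i$ equals $du^2$ on the bubble
over $S_i$, and vanishes on the bubbles over $E$ and over $S_j$, $j\ne i$. The
same construction with $(N,z)$ in place of $(M,p_i)$ gives $\phi_z$ and $\Psi_z$.

Similarly, metrics on the two normal lines of $Z$ give
$\alpha_+=\partial\log\|x\|^2$ and $\alpha_-=\partial\log\|y\|^2$ along $Z$. The
forms $\Psi_\pm=\dbar\alpha_\pm$ represent $2\pi\ii\,\psi_\pm$. On the bubble,
$\alpha_+$ is again \eqref{eq:bubble}, and $\alpha_++\alpha_-=du^2$. On $E$ we put
\[
 \rho=\frac12\,\frac{\|x\|^2-\|y\|^2}{\|x\|^2+\|y\|^2}.
\]

\subsection{Polar parts}
Let $\cQ\supset\cH$ be the bundle obtained by allowing a pole of order at most
four at $z$. By Riemann--Roch, $\cP=\cQ/\cH$ is the rank four bundle of all polar
parts. A fiber coordinate $u$ centered at $z$, varying holomorphically with the
curve, gives a frame
\[
 X_k=k!\,u^{-k-1}du^2\qquad(0\le k\le3)
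\]
of $\cP$. For a splitting $\sigma\colon\cP\to\cQ$ we write $Q_k=\sigma(X_k)$.

\begin{proposition}\label{prop:split}
There is a $C^\infty$ splitting $\sigma$ over $\tN$ with the following properties.
\begin{enumerate}
\item[(a)] Along an ordinary branch, all $Q_k$ have zero biresidue at the
 corresponding node.
\item[(b)] Along $S_i$ and $E$, take $u=\log w$. Then
\[
 Q_0=\alpha_i\ \text{ on }S_i,\qquad
 Q_0=(\rho+\tfrac12)\alpha_++(\rho-\tfrac12)\alpha_-\ \text{ on }E.
\]
 For $k\ge1$, $Q_k$ is $\bigl((-\partial_u)^k\frac{w}{w-1}\bigr)du^2$ on the
 bubble and zero elsewhere.
\end{enumerate}
\end{proposition}

\begin{proof}
The differentials in (b) have the right polar parts, and they define the same
splitting when the two ends of the bridge are exchanged. They satisfy (a),
because $\rho=\frac12$ on the proper transform of $\{y=0\}$ and $\rho=-\frac12$
on that of $\{x=0\}$.

Splittings form an affine bundle modeled on $\Hom(\cP,\cH)$. Thanks to the
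blow-up, the ordinary branches $D_1,\dots,D_m$ through a point lie over
\emph{distinct} branches $\{q_j=0\}$ of $\partial M$, and the $dq_j/q_j$ are part
of a frame of $\cH$. So in suitable affine coordinates, (a) says that the $j$-th
block of coordinates vanishes on $D_j$. This can be solved locally. Near $S_i$ or
$E$ we solve it by extending (b) constantly in the normal coordinate. A partition
of unity glues the local solutions.
\end{proof}

Fix such a $\sigma$. Fix also a smooth section of $\cP$ of the shape $X_1+AX_0$,
with $A=0$ along the $S_i$ and $E$ when $u=\log w$. Since $X_k$ is holomorphic,
\[
 \gamma_k=\dbar Q_k
\]
is a $\dbar$-closed $(0,1)$-form with values in $\cH$, as is $\Psi_i$. We regard
these as $(1,1)$-forms. They commute, and since $\cH$ has rank $r$,
\begin{equation}\label{eq:top}
 \text{every product of $r+1$ of the forms $\gamma_k$, $\Psi_i$ is zero.}
\end{equation}
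This is the fact that drives the proof.

\subsection{The form $\Theta$}
Let $\ct(\varphi)$ be the constant term of the Laurent series of $\varphi/du^2$
at $z$. On the polynomial ring $\Sym(\cP)[Y_1,\dots,Y_n]$ consider the derivation
\[
 B=\sum_k\ct(Q_k)\frac{\partial}{\partial X_k}
  +\sum_i\ct(\phi_i)\frac{\partial}{\partial Y_i}.
\]
With $Y^a=\prod Y_i^{a_i}$, define two polynomials of degree $r$:
\begin{align*}
 P&=8B^3(X_0^5Y^a)+180B^2(X_0^3X_1Y^a)
   +B\bigl((690X_0X_1^2+240X_0^2X_2)Y^a\bigr)\\
  &\qquad+(720X_1X_2+100X_0X_3)Y^a,\\
 R&=105\,\frac{X_1^3-(X_1+AX_0)^3}{X_0}\,Y^a .
\end{align*}
By (A), $Q_0$ is a $(1,0)$-form. Substitute $X_k=\gamma_k$ and $Y_i=\Psi_i$, and
put
\[
 \Theta=Q_0\wedge(P+R)(\gamma,\Psi).
\]

\begin{proposition}\label{prop:cov}
The form $\Theta$ does not depend on the coordinate $u$.
\end{proposition}

\begin{proof}
The substitution is intrinsic, because $\xi\mapsto\dbar(\sigma\xi)$ is linear
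over holomorphic functions. So it suffices to show that $X_0\otimes(P+R)$ is
independent of $u$ at each point. It depends only on a finite jet of $u$. The
group of jets of coordinate changes is connected, and its Lie algebra is generated
by $u\partial_u$, $u^2\partial_u$ and $u^3\partial_u$. We check these three.

Replacing $u$ by $\lambda u$ multiplies $X_k$ by $\lambda^{1-k}$ and $B$ by
$\lambda^{-2}$. Hence it multiplies $X_0$ by $\lambda$ and $P+R$ by
$\lambda^{-1}$.

For $\tilde u=u+\epsilon u^{p+1}$ we have, to first order,
\[
 \tilde u^m\,d\tilde u^2=\bigl(u^m+\epsilon(m+2p+2)u^{m+p}\bigr)du^2 .
\]
The section $X_1+AX_0$ is fixed. The nonzero variations of the $X_k$ and $B$ are
\begin{alignat*}{4}
 p=1:&\quad&\delta X_1&=2X_0,\quad&\delta X_2&=2X_1,\quad&
   \delta B&=-3\,\partial/\partial X_0,\\
 p=2:&\quad&\delta X_2&=6X_0,\quad&\delta X_3&=12X_1,\quad&
   \delta B&=-4\,\partial/\partial X_1.
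\end{alignat*}
Note that $\delta B$ commutes with $B$. For $p=1$ we get $\delta R=630X_1^2Y^a$ and
\begin{align*}
 \delta P&=(360-360)B^2(X_0^4Y^a)+(2760+480-3240)B(X_0^2X_1Y^a)\\
 &\qquad+(1440-1440)X_0X_2Y^a+(1440-2070)X_1^2Y^a=-630X_1^2Y^a.
\end{align*}
For $p=2$ we get $\delta R=0$ and
\[
 \delta P=(1440-1440)B(X_0^3Y^a)+(4320+1200-5520)X_0X_1Y^a=0.\qedhere
\]
\end{proof}

The coefficients need not be guessed. Once the first is set to $8$, these six
cancellations determine the other six, including the $105$.

\begin{proposition}\label{prop:dbar}
$\displaystyle\int_{\tN}\dbar\Theta=-105\,(2\pi\ii)^{r+1}\int_N\psi_z^3\,f^*\psi^a$.
\end{proposition}

\begin{proof}
Let $\iota$ be contraction with the functional $\ct$ on $\cH$. It is an odd
derivation. Since $\ct$ is holomorphic, $\dbar\ct(Q_k)=-\iota\gamma_k$ and
$\dbar\ct(\phi_i)=-\iota\Psi_i$. So if $T$ is a polynomial of degree $r+m$ with
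constant coefficients, the Leibniz rule and \eqref{eq:top} give
\[
 \dbar\bigl((B^mT)(\gamma,\Psi)\bigr)
 =-m\,\iota\bigl((B^{m-1}T)(\gamma,\Psi)\bigr)=0 .
\]
Thus $P(\gamma,\Psi)$ is $\dbar$-closed. Also $\dbar Q_0\wedge(P+R)=0$ by
\eqref{eq:top}. Only the derivative of $A$ survives:
\[
 \dbar\Theta=-315\,\dbar A\wedge Q_0\wedge(\gamma_1+A\gamma_0)^2\,\Psi^a .
\]
Now put $\phi=Q_1+AQ_0$. Then
$\dbar\phi=\gamma_1+A\gamma_0+\dbar A\wedge Q_0$, so \eqref{eq:top} gives
\[
 \dbar\Theta=-105\,(\dbar\phi)^3\,\Psi^a.
\]
Both $\phi$ and $\phi_z$ have leading term $du^2/u^2$ at $z$. Hence
$\phi-\phi_z$ is a $(1,0)$-form, and it has no residues by
Proposition~\ref{prop:split}. By \eqref{eq:stokes} we may therefore replace
$\dbar\phi$ by $\Psi_z$ in the integral.
\end{proof}

\subsection{Residue calculation}
Along an ordinary branch none of $Q_0$, $\gamma_k$, $\Psi_i$ has a residue, by
(a). So $\Theta$ has none.

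Along $S_i$ and $E$ we take $u=\log w$, so that $R=0$. For $k\ge1$ the $Q_k$ are
holomorphic along these divisors, so $\gamma_k$ restricts to zero. By
\eqref{eq:bubble}, $\ct(Q_1)=-\frac1{12}$ and $\ct(Q_2)=0$. Therefore $P$ reduces
to
\begin{equation}\label{eq:reduced}
 8B^3(X_0^5Y^a)-30B(X_0^3Y^a).
\end{equation}

On $S_i$ we have $\gamma_0=\Psi_i$, and $B$ acts in \eqref{eq:reduced} as
$\frac12\,\partial/\partial X_0+\partial/\partial Y_i$. Since $Q_0=\alpha_i$ has
residue $1$,
\begin{equation}\label{eq:resS}
\begin{split}
 \Res_{S_i}\Theta
 &=\bigl(8a_i(a_i-1)(a_i-2)+60a_i(a_i-1)+120a_i+60-30a_i-45\bigr)\Psi_i^2\Psi^a\\
 &=(2a_i+1)(2a_i+3)(2a_i+5)\,\Psi_i^2\Psi^a .
\end{split}
\end{equation}

On $E$ we have $\ct(Q_0)=\rho$, and $B$ acts in \eqref{eq:reduced} as
$\rho\,\partial/\partial X_0$. So $\Theta$ restricts to
$(480\rho^3-90\rho)\,Q_0\wedge\gamma_0^2\,\Psi^a$, where
\[
 \gamma_0=\dbar\rho\wedge(\alpha_++\alpha_-)+\Psi_\rho,\qquad
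 \Psi_\rho=\rho\,(\Psi_++\Psi_-)+\tfrac12(\Psi_+-\Psi_-).
\]
The form $\Psi_\rho\Psi^a$ already has top degree along $Z$, and
$Q_0\wedge(\alpha_++\alpha_-)=\alpha_+\wedge\alpha_-$. In the coordinates $x$ and
$\zeta=y/x$, in which $E=\{x=0\}$, this gives
\[
 Q_0\wedge\gamma_0^2\,\Psi^a
 =2\,\frac{dx}{x}\wedge d\rho\wedge\frac{d\zeta}{\zeta}\wedge\Psi_\rho\Psi^a .
\]
On each fiber of $E\to Z$, the function $\rho$ falls from $\frac12$ to $-\frac12$
as $|\zeta|$ grows. Integrating over the fibers first,
\begin{equation}\label{eq:resE}
\begin{split}
 \int_E\Res_E\Theta
 &=-4\pi\ii\int_{-1/2}^{1/2}(480\rho^4-90\rho^2)\,d\rho\,
   \int_Z(\Psi_++\Psi_-)\Psi^a\\
 &=3\cdot2\pi\ii\int_Z(\Psi_++\Psi_-)\Psi^a .
\end{split}
\end{equation}

Insert Proposition~\ref{prop:dbar}, \eqref{eq:resS} and \eqref{eq:resE} into
\eqref{eq:stokes}, and divide by $-(2\pi\ii)^{r+1}$. This proves
Theorem~\ref{thm:L2}. \qed

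\medskip
As a check, on $\Mbar_{0,5}$ the theorem reads $105=5\cdot15+3\cdot10$. On
$\Mbar_{1,2}$, with $c=\la\tau_1\ra_1$ and the string equation, it reads
$105c=30c+3(1+c)$. This gives $c=1/24$.

\section{From the Residue Formula to the Virasoro Algebra}\label{sec:virasoro}

We first prove part (1) of Theorem~\ref{thm:main} by the usual boson calculation.
Put $c_0=0$, and for $j\ge0$ let
\[
 J_{2j+1}=(2j+1)!!\,\partial_j,\qquad J_{-2j-1}=\frac{t_j-c_j}{(2j-1)!!}.
\]
Then $[J_p,J_q]=p\,\delta_{p+q,0}$. Since $c_{i+1}/(2i+1)!!=(-2s)^i/(2i+1)!$,
\begin{equation}\label{eq:boson}
 V_k=\frac14\sum_{\substack{p+q=2k\\ p,q\text{ odd}}}{:}J_pJ_q{:}
 +\frac{\delta_{k,0}}{16},
\end{equation}
where the colons put derivatives on the right. Hence
$[V_k,J_p]=-\frac p2J_{p+2k}$, and so $[V_k,V_l]$ and $(k-l)V_{k+l}$ have the same
quadratic part. A constant arises only when two derivatives meet two
multiplications. For $k,l\ge-1$ this happens only in
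$[\frac14J_1^2,\frac14J_{-1}^2]$, whose constant is $\frac18=2\cdot\frac1{16}$.
This proves (1).

Next we prove (2) at $s=0$. On $N$ we have the standard relations
\cite{Wit,AC}
\begin{equation}\label{eq:forget}
 \psi_i=f^*\psi_i+S_i,\qquad \psi_iS_i=\psi_zS_i=0,\qquad
 \kappa_1=f^*\kappa_1+\psi_z,
\end{equation}
and on $M$ we have $\kappa_1=f_*\psi_z^2$. The first two relations give
$\psi_i^m=f^*\psi_i^m+S_i\,f^*\psi_i^{m-1}$ for $m\ge1$, and hence the string
equation. Together with $\la\tau_0^3\ra_0=1$, this is $V_{-1}e^F=0$. They also
show that the left side of Theorem~\ref{thm:L2} is
$105\la\tau_3\tau_{a_1}\cdots\tau_{a_n}\ra_g$. By the gluing map, its last term is
\[
 3\la\tau_1\tau_0\tau_{a_1}\cdots\tau_{a_n}\ra_{g-1}
 +3\sum\Bigl\la\tau_1\prod_{i\in\cI}\tau_{a_i}\Bigr\ra_{g_1}
       \Bigl\la\tau_0\prod_{i\in\cJ}\tau_{a_i}\Bigr\ra_{g_2}.
\]
So Theorem~\ref{thm:L2} says that the Taylor coefficients of $e^{-F}V_2e^F$
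vanish. (If $(g,n)$ is unstable or $\sum a_i\ne r-2$, every term is zero.) By (1),
$V_{-1}$ and $V_2$ generate all the $V_k$. Thus $V_ke^F=0$ at $s=0$ for all
$k\ge-1$.

To include $\kappa_1$, apply the projection formula and \eqref{eq:forget}:
\[
 \int_M\kappa_1e^{s\kappa_1}\psi^a=\int_N\psi_z^2e^{-s\psi_z}e^{s\kappa_1}\psi^a
\]
for every monomial $\psi^a$. When $M$ is unstable, $\psi_z^2=0$. Hence
\begin{equation}\label{eq:flow}
 \frac{\partial G}{\partial s}=\sum_{j\ge2}\frac{(-s)^{j-2}}{(j-2)!}\,\partial_jG
 =-\sum_{j\ge2}\frac{dc_j}{ds}\,\partial_jG .
\end{equation}
The right side of \eqref{eq:shift} solves the same equation and has the same value
at $s=0$. This proves \eqref{eq:shift}. By \eqref{eq:boson}, the same translation
carries $V_k|_{s=0}$ to $V_k$, and (2) follows.

For (3), give $t_j$ degree $2j+1$ and $s$ degree $3$. Then $V_k$ is
$-\frac12(2k+3)!!\,\partial_{k+1}$ plus terms of strictly higher degree. So the
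constraints express all the $t$-derivatives of each homogeneous part of $e^G$
through parts of lower degree. They therefore determine $e^G$ from its value at
$t=0$.

\section{Relationship to Mirzakhani's Recursion}\label{sec:mirz}

We now prove part (4). The argument uses nothing about the intersection numbers
except their symmetry and the dimension constraint. Write
\[
 [d_1,\dots,d_n]_g=\la e^{s\kappa_1}\tau_{d_1}\cdots\tau_{d_n}\ra_g\prod_i(2d_i+1)!!,
 \qquad D=(d_1,\dots,d_n).
\]
The Taylor coefficients of $e^{-G}V_{d-1}e^G=0$, for $d\ge0$, are the equations
\begin{multline}\label{eq:coeff}
 \sum_{i\ge0}\frac{(-2s)^i}{(2i+1)!}[d+i,D]_g
 =\sum_j(2d_j+1)[d+d_j-1,D_{\hat\jmath}]_g\\
 +\frac12\sum_{a+b=d-2}\Bigl([a,b,D]_{g-1}+\sum[a,D_\cI]_{g_1}[b,D_\cJ]_{g_2}\Bigr),
\end{multline}
except when $(g,n+1)$ is $(0,3)$ or $(1,1)$. In those cases they read
$[0,0,0]_0=1$, $[1]_1=\frac18$ and $[0]_1=\frac s3[1]_1$, which are Mirzakhani's
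initial values. Every term of \eqref{eq:coeff} is a constant multiple of
$s^{3g-2+n-d-\sum d_j}$. So the genera do separate, and we lose nothing by setting
$s=\frac12$. With $e_m(L)=L^m/m!$, we then have
\[
 W_g(\bL):=2^{3-3g-n}L_1\cdots L_n\,v_{g,n}(\bL)
 =\sum_D[D]_g\prod_je_{2d_j+1}(L_j).
\]

Let $\xi$ be the symmetric random variable with $\Pr(\xi>x)=(1+e^{\pi x})^{-1}$.
Then $K(x,t)=\Pr(|t+\xi|>x)$ for $x\ge0$. Euler's beta integral gives
\[
 \mathbb{E}\,e^{\lambda\xi}=\int_0^1\Bigl(\frac{1-p}{p}\Bigr)^{\lambda/\pi}dp
 =\frac{\lambda}{\sin\lambda}\qquad(|\lambda|<\pi).
\]
So for any odd polynomial $h$, by Fubini's theorem and Taylor's formula,
\[
 \int_0^\infty K(x,t)h(x)\,dx=\mathbb{E}\int_0^{t+\xi}h(x)\,dx
 =\frac{\partial_t}{\sin\partial_t}\int_0^th(x)\,dx .
\]
This applies also to the double integral in \eqref{eq:mirz}, since the convolution
of $e_{2a+1}$ and $e_{2b+1}$ is the odd polynomial $e_{2a+2b+3}$. The operator
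$\partial/\sin\partial$ is invertible on polynomials. Therefore \eqref{eq:mirz} is
equivalent to
\begin{multline}\label{eq:du}
 \sin(\partial_L)\,W_g(L,\bL)
 =\sum_j\frac{L_j}{2}\Bigl(\int_0^{L+L_j}+\int_0^{L-L_j}\Bigr)
   W_g(x,\bL_{\hat\jmath})\,dx\\
 +\frac12\iint_{\substack{x,y\ge0\\x+y\le L}}
 \Bigl(W_{g-1}(x,y,\bL)+\sum W_{g_1}(x,\bL_\cI)W_{g_2}(y,\bL_\cJ)\Bigr)dx\,dy .
\end{multline}
The $j$-th term on the right sends $e_{2c+1}(x)$ to
$\sum_{d+d_j=c+1}(2d_j+1)e_{2d}(L)e_{2d_j+1}(L_j)$. The double integral sends
$e_{2a+1}(x)e_{2b+1}(y)$ to $e_{2a+2b+4}(L)$. Hence the coefficient of
$e_{2d}(L)\prod_je_{2d_j+1}(L_j)$ in \eqref{eq:du} is \eqref{eq:coeff} at
$s=\frac12$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Relationship to the KdV Hierarchy}\label{sec:kdv}

We have already proved \eqref{eq:shift}. For the last assertion of
Theorem~\ref{thm:kdv} we quote an algebraic result that does not involve moduli
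spaces: there is a formal KdV $\tau$-function annihilated by all the operators
$V_k|_{s=0}$ \cite{DVV,KS}. By the uniqueness argument of
Section~\ref{sec:virasoro}, it is a constant multiple of $e^F$. The KdV hierarchy
is invariant under translation of the times. So \eqref{eq:shift} shows that $e^G$
is a $\tau$-function over $\mathbb{Q}[[s]]$. \qed

\begin{thebibliography}{99}

\bibitem{AHS} A.~Alexandrov, F.~Hern\'andez Iglesias and S.~Shadrin,
\emph{Buryak--Okounkov formula for the $n$-point function and a new proof of the
Witten conjecture}, Int. Math. Res. Not. (2021).

\bibitem{AC} E.~Arbarello and M.~Cornalba, \emph{Combinatorial and
algebro-geometric cohomology classes on the moduli spaces of curves},
J. Algebraic Geom. \textbf{5} (1996).

\bibitem{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of
algebraic curves, Vol.~II}, Springer, 2011.

\bibitem{BS} A.~Beilinson and V.~Schechtman, \emph{Determinant bundles and
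Virasoro algebras}, Comm. Math. Phys. \textbf{118} (1988).

\bibitem{BLS} X.~Blot, D.~Lewa\'nski and S.~Shadrin, \emph{Beyond descendants:
integrable observables for cohomological field theories}, arXiv:2605.22236.

\bibitem{DVV} R.~Dijkgraaf, H.~Verlinde and E.~Verlinde, \emph{Loop equations and
Virasoro constraints in non-perturbative 2D quantum gravity},
Nuclear Phys. B \textbf{348} (1991).

\bibitem{Du} Y.~Du, \emph{A simple recursion formula for the Mirzakhani volume and
its super extension}, arXiv:2008.04458.

\bibitem{EO} B.~Eynard and N.~Orantin, \emph{Weil--Petersson volume of moduli
spaces, Mirzakhani's recursion and matrix models}, arXiv:0705.3600.

\bibitem{KS} V.~Kac and A.~Schwarz, \emph{Geometric interpretation of the
partition function of 2D gravity}, Phys. Lett. B \textbf{257} (1991).

\bibitem{KMZ} R.~Kaufmann, Yu.~Manin and D.~Zagier, \emph{Higher Weil--Petersson
volumes of moduli spaces of stable $n$-pointed curves},
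Comm. Math. Phys. \textbf{181} (1996).

\bibitem{KL} M.~Kazarian and S.~Lando, \emph{An algebro-geometric proof of
Witten's conjecture}, J. Amer. Math. Soc. \textbf{20} (2007).

\bibitem{Kon} M.~Kontsevich, \emph{Intersection theory on the moduli space of
curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992).

\bibitem{LX} K.~Liu and H.~Xu, \emph{Mirzakhani's recursion formula is equivalent
to the Witten--Kontsevich theorem}, Ast\'erisque \textbf{328} (2009),
arXiv:0705.2086.

\bibitem{LW} X.~Liu and C.~Wang, \emph{An AI-generated proof of Virasoro
conjecture for Gromov--Witten invariants}, arXiv:2612.22837.

\bibitem{MZ} Yu.~Manin and P.~Zograf, \emph{Invertible cohomological field
theories and Weil--Petersson volumes}, Ann. Inst. Fourier \textbf{50} (2000).

\bibitem{Mir1} M.~Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes
of moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007).

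\bibitem{Mir2} M.~Mirzakhani, \emph{Weil--Petersson volumes and intersection
theory on the moduli space of curves}, J. Amer. Math. Soc. \textbf{20} (2007).

\bibitem{MS} M.~Mulase and B.~Safnuk, \emph{Mirzakhani's recursion relations,
Virasoro constraints and the KdV hierarchy}, arXiv:math/0601194.

\bibitem{VV} E.~Verlinde and H.~Verlinde, \emph{A solution of two-dimensional
topological quantum gravity}, Nuclear Phys. B \textbf{348} (1991).

\bibitem{Wit} E.~Witten, \emph{Two-dimensional gravity and intersection theory on
moduli space}, Surveys in Differential Geometry \textbf{1} (1991).

\bibitem{Wol} S.~Wolpert, \emph{Infinitesimal deformations of nodal stable
curves}, Adv. Math. \textbf{244} (2013).

\bibitem{Yang} D.~Yang, \emph{KdV integrability in GUE correlators},
arXiv:2603.24956.

\end{thebibliography}
\end{document}
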